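\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\O{\Omega}
\def\R{{\mathbb R}}
\def\g{\gamma}

\begin{document}

\title[A short proof of an interpolation theorem]{A short proof of the characterization of $(L^p(\O),W^{1,p}(\O))_{s,p}$ in non-smooth domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Drelichman and Dur\'an which, for an admissible domain $\O\subset\R^n$, $1\le p<\infty$ and $0<s<1$, identifies $(L^p(\O),W^{1,p}(\O))_{s,p}$ with the restricted fractional Sobolev space $\widetilde W^{s,p}(\O)$. The proof rests on one telescoping sum of averages over balls, whose terms have geometrically decreasing norms by scaling. It also applies to all bounded inner uniform domains, in any dimension.
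\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of a theorem of Drelichman and Dur\'an \cite{DD} on real interpolation between $L^p(\O)$ and $W^{1,p}(\O)$, where $\O\subset\R^n$ is a bounded domain that need not be Lipschitz.

To state it, write $d(x)$ for the distance from $x$ to $\partial\O$, and let $\widetilde W^{s,p}(\O)$ consist of those $f\in L^p(\O)$ for which
$$
|f|_{\widetilde W^{s,p}(\O)}^p=\int_\O\int_{|x-w|<\frac{d(x)}2}\frac{|f(x)-f(w)|^p}{|x-w|^{n+sp}}\,dw\,dx
$$
is finite. Integrating over all of $\O\times\O$ gives instead the usual space $W^{s,p}(\O)$, which in a slit square may be too small to contain $W^{1,p}(\O)$ \cite[Example 2.1]{DD}. The theorem in question \cite[Theorem 3.2]{DD} asserts that
\begin{equation}\label{main}
(L^p(\O),W^{1,p}(\O))_{s,p}=\widetilde W^{s,p}(\O)
\end{equation}
if $\O$ is {\it admissible}, that is, if at every small scale it has a partition of unity $\{\psi_j\}$ subordinate to John domains $\O_j$ of that size (see Definition \ref{admissible}).

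As in \cite{DD}, we approximate $f$ by $\sum_jf_j\psi_j$ for suitable constants $f_j$, so that the difficulty is to estimate $f-f_j$ on $\O_j$. In \cite{DD} this is done by differentiating a mollification of $f$ along perturbed John curves. The result is a representation by three triple integrals, which leads, after two applications of H\"older's inequality and the choice of an auxiliary exponent, to a fivefold integral. The later weighted results of \cite{ADD,D} rely on the same kind of representation.

We take $f_j$ to be the mean of $f$ over a ball, and reach the point $y\in\O_j$ through a sequence of shrinking balls. This device is classical in John domains, see Haj\l asz and Koskela \cite[Chapter 9]{HK}. The closest argument we know is that of Hurri-Syrj\"anen and V\"ah\"akangas \cite[proof of Theorem 4.10]{HV}, who apply it to the restricted seminorm and bound the resulting series by a Riesz potential. Our observation is that for interpolation one should let the radii form an exact geometric progression and keep the terms of the series apart. The step at scale $r$ is then bounded by a function $G_r(y)$ that depends neither on the curve nor on the covering. Tonelli's theorem bounds the relevant norm of $G$ by $|f|_{\widetilde W^{s,p}(\O)}$, and a dilation in $r$ sums the series. No representation formula, Whitney decomposition, potential estimate or Poincar\'e inequality is needed, and no result of \cite{DD} is used.

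Section 2 fixes the notation. Both inclusions in \eqref{main} are proved in Section 3. In Section 4 we check that the same proof covers inner uniform domains, and thus the simply connected uniform plane domains considered in \cite{DD}.

\section{Notation and preliminaries}

We fix $1\le p<\infty$, $0<s<1$ and a bounded domain $\O\subset\R^n$. We write $\|\cdot\|_p$ for the norm of $L^p(\O)$, and $f_B$ for the mean of $f$ over an open ball $B\subset\O$. The norm of $\widetilde W^{s,p}(\O)$ is $\|f\|_p+|f|_{\widetilde W^{s,p}(\O)}$. Constants denoted by $C$ depend only on $\O$, $p$ and $s$.

\begin{defi}
For $f\in L^p(\O)$ and $\ell>0$, let
$$
K(\ell,f)=\inf_{h\in W^{1,p}(\O)}\big(\|f-h\|_p+\ell\|h\|_p+\ell\|\nabla h\|_p\big),
$$
and, for a measurable function $F\ge0$ on $(0,\infty)$, let
$$
N(F)=\Big(\int_0^\infty\big(\ell^{-s}F(\ell)\big)^p\,\frac{d\ell}{\ell}\Big)^{\frac1p}.
$$
The space $(L^p(\O),W^{1,p}(\O))_{s,p}$ consists of the $f\in L^p(\O)$ whose norm $N(K(\cdot,f))$ is finite.
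\end{defi}

\begin{remark}
Being a weighted $L^p$ norm, $N$ satisfies Minkowski's inequality. It is finite on the function $\min\{1,\ell\}$, and a change of variables gives
\begin{equation}\label{dilation}
N(F(q\,\cdot))=q^sN(F)\qquad(q>0).
\end{equation}
Also, by the triangle inequality and the choice $h=0$,
\begin{equation}\label{trivial}
\min\{1,\ell\}\|f\|_p\le K(\ell,f)\le\|f\|_p.
\end{equation}
\end{remark}

The spaces $\widetilde W^{s,p}(\O)$ and $W^{s,p}(\O)$ agree in Lipschitz domains \cite[equation (13)]{Dy} and, more generally, in uniform domains (see \cite[Corollary 4.5]{PS} for $p>1$). In those cases \eqref{main} can also be reached by extending functions to $\R^n$. That route is not available for all admissible domains, since the slit square is one of them.

We use the John condition in the same form as \cite{DD}.

\begin{defi}
A bounded domain $U$ is a John domain with center $x_0\in U$ and constants $\lambda,k>0$ if for each $y\in U$ there is a $k$-Lipschitz curve $\g:[0,1]\to U$ with $\g(0)=y$, $\g(1)=x_0$ and $\operatorname{dist}(\g(t),\partial U)\ge\lambda t$ for all $t$.
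\end{defi}

\section{Proof of the main result}

One inclusion requires no hypothesis on the domain. The argument is the standard one, also used in \cite[Theorem 3.1]{DD}.

\begin{theorem}\label{easy}
The space $(L^p(\O),W^{1,p}(\O))_{s,p}$ embeds continuously in $\widetilde W^{s,p}(\O)$ for every bounded domain $\O$.
\end{theorem}

\begin{proof}
For $z\in\R^n\setminus\{0\}$ let $U_z=\{x\in\O:d(x)>2|z|\}$. If $x\in U_z$, the segment from $x$ to $x+z$ lies in $\O$. Integrating along it, we get
$$
\|h(\cdot+z)-h\|_{L^p(U_z)}\le|z|\,\|\nabla h\|_p
$$
for smooth $h\in W^{1,p}(\O)$, and by density for all $h\in W^{1,p}(\O)$. Writing $f=(f-h)+h$ and taking the infimum over $h$, we find $\|f(\cdot+z)-f\|_{L^p(U_z)}\le2K(|z|,f)$. Hence, in polar coordinates,
$$
|f|^p_{\widetilde W^{s,p}(\O)}=\int_{\R^n}\frac{\|f(\cdot+z)-f\|^p_{L^p(U_z)}}{|z|^{n+sp}}\,dz\le C\,N(K(\cdot,f))^p.
$$
Finally, $\|f\|_p\le C\,N(K(\cdot,f))$ by \eqref{trivial}.
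\end{proof}

The following is \cite[Definition 3.1]{DD}, with the constants written out.

\begin{defi}\label{admissible}
The domain $\O$ is admissible if there are $\tau,\lambda,k,C>0$ with the following property. For every $0<\ell<\tau$ there are a finite covering $\O=\bigcup_j\O_j$ and functions $\psi_j\in W^{1,\infty}(\O)$, with $\psi_j=0$ outside $\O_j$ and $\sum_j\psi_j=1$ in $\O$, such that
\begin{enumerate}
\item no point belongs to more than $C$ of the sets $\O_j$;
\item $\|\psi_j\|_\infty\le C$ and $\|\nabla\psi_j\|_\infty\le C/\ell$;
\item $\O_j$ is a John domain with constants $\lambda\ell$ and $k\ell$;
\item $\ell/C\le\operatorname{diam}\O_j\le C\ell$.
\end{enumerate}
\end{defi}

There is no loss in assuming $\tau\le1$ and $\lambda\le1\le k$. Since $\operatorname{dist}(\cdot,\partial\O_j)\le d$ in $\O_j$, parametrizing the John curves on $[0,\ell]$ gives the only consequence of (3) that we need:
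\begin{enumerate}
\item[(3$'$)] for each $j$ there is $x_j\in\O$ such that, for every $y\in\O_j$, some $k$-Lipschitz curve $\g:[0,\ell]\to\O$ satisfies $\g(0)=y$, $\g(\ell)=x_j$ and $d(\g(r))\ge\lambda r$ for all $r$.
\end{enumerate}

\begin{theorem}[Drelichman and Dur\'an]\label{hard}
Every admissible domain $\O$ satisfies $(L^p(\O),W^{1,p}(\O))_{s,p}=\widetilde W^{s,p}(\O)$, with equivalent norms.
\end{theorem}

\begin{proof}
In view of Theorem \ref{easy}, we take $f\in\widetilde W^{s,p}(\O)$ and estimate $K(\ell,f)$. For $r>0$ and $y\in\O$, define $G_r(y)\ge0$ by
$$
G_r(y)^p=\frac1{r^{2n}}\int_{\O\cap B(y,2kr)}\int_{|x-w|<\min\{r,\frac{d(x)}2\}}|f(x)-f(w)|^p\,dw\,dx,
$$
and put $E(r)=\|G_r\|_p$. By Tonelli's theorem, integrating first in $y$ and then in $r$,
\begin{equation}\label{tonelli}
\begin{aligned}
N(E)^p&\le C\int_\O\int_{|x-w|<\frac{d(x)}2}|f(x)-f(w)|^p\int_{|x-w|}^\infty\frac{dr}{r^{n+sp+1}}\,dw\,dx\\
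&\le C\,|f|^p_{\widetilde W^{s,p}(\O)}.
\end{aligned}
\end{equation}

Fix $0<\ell<\tau$, let $f_j$ be the mean of $f$ over $B(x_j,\lambda\ell/8)$, and set $q=1-\frac{\lambda}{8k}$. We claim that, at every Lebesgue point $y\in\O_j$ of $f$,
\begin{equation}\label{chain}
|f(y)-f_j|\le C\sum_{i=0}^\infty G_{q^i\ell}(y).
\end{equation}
Take $\g$ as in (3$'$) and let $B_r=B(\g(r),\lambda r/8)$ for $0<r\le\ell$, so that $B_r\subset\O\cap B(y,2kr)$. The centers of $B_r$ and $B_{qr}$ are at distance at most $k(1-q)r=\lambda r/8$. Thus, for $x\in B_r$ and $w\in B_{qr}$,
$$
|x-w|<\tfrac38\lambda r\qquad\text{and}\qquad d(x)>\tfrac78\lambda r.
$$
It follows that $B_r\times B_{qr}$ lies in the region of integration that defines $G_r(y)$, and Jensen's inequality gives
$$
|f_{B_r}-f_{B_{qr}}|^p\le\frac1{|B_r||B_{qr}|}\int_{B_r}\int_{B_{qr}}|f(x)-f(w)|^p\,dw\,dx\le C\,G_r(y)^p.
$$
Now $f_{B_\ell}=f_j$, while $f_{B_r}\to f(y)$ as $r\to0$, because $B_r$ fills a fixed proportion of $B(y,2kr)$. Taking $p$-th roots and summing over $r=\ell,q\ell,q^2\ell,\dots$ proves \eqref{chain}.

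Let $h=\sum_jf_j\psi_j\in W^{1,p}(\O)$. Since $\sum_j\psi_j=1$ and $\sum_j\nabla\psi_j=0$,
$$
h-f=\sum_j(f_j-f)\psi_j,\qquad\nabla h=\sum_j(f_j-f)\nabla\psi_j.
$$
Both $\psi_j$ and $\nabla\psi_j$ vanish almost everywhere outside $\O_j$, so (1), (2) and \eqref{chain} yield
$$
|f-h|+\ell|\nabla h|\le C\sum_{i=0}^\infty G_{q^i\ell}\qquad\text{a.e. in }\O.
$$
Taking $L^p$ norms and using $\ell\|h\|_p\le\ell\|f\|_p+\|f-h\|_p$, we obtain
$$
K(\ell,f)\le C\min\{1,\ell\}\|f\|_p+C\sum_{i=0}^\infty E(q^i\ell).
$$
By \eqref{trivial}, this holds for $\ell\ge\tau$ as well. We apply $N$ to both sides and use \eqref{dilation} and \eqref{tonelli} to conclude that
\[
N(K(\cdot,f))\le C\|f\|_p+C\sum_{i=0}^\infty q^{is}N(E)\le C\big(\|f\|_p+|f|_{\widetilde W^{s,p}(\O)}\big).\qedhere
\]
\end{proof}

\begin{remark}\label{weaker}
Of the numbered conditions, only (1), (2) and (3$'$) were used. In particular the curves may leave $\O_j$, and the sets $\O_j$ need not be John domains.
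\end{remark}

\section{Examples}

Simply connected uniform domains in the plane are shown to be admissible in \cite[Proposition 4.2]{DD}, by means of Rohde's description of quasicircles as bi-Lipschitz images of snowflakes. Thanks to Remark \ref{weaker}, we can obtain \eqref{main} for these domains, and for a larger class, directly from the definition of uniformity.

Let $\rho(x,y)$ be the infimum of the lengths of the curves joining $x$ to $y$ in $\O$. Then $\rho(x,y)\ge|x-y|$, with equality if the segment between the two points lies in $\O$.

\begin{defi}
The domain $\O$ is inner uniform (see \cite{V}) if there is $a\ge1$ such that any $x,y\in\O$ are joined by a curve $\sigma:[0,m]\to\O$, parametrized by arc length, with
\begin{equation}\label{cigar}
m\le a\rho(x,y),\qquad\min\{u,m-u\}\le a\,d(\sigma(u))\quad(0\le u\le m).
\end{equation}
\end{defi}

Uniform domains are defined in the same way with $|x-y|$ in place of $\rho(x,y)$, so they are inner uniform. So are simply connected John domains in the plane, such as the slit square (see the discussion after \cite[Definition 3.9]{KRZ}).

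\begin{prop}
The identity \eqref{main} holds, with equivalent norms, in every bounded inner uniform domain $\O\subset\R^n$.
\end{prop}

\begin{proof}
Let $0<\ell<\frac14\operatorname{diam}\O$. Given $y\in\O$, join it as in \eqref{cigar} to a point at distance greater than $2\ell$, and put $y^*=\sigma(\ell)$. Then $\rho(y,y^*)\le\ell$ and $d(y^*)\ge\ell/a$, whence
$$
B(y^*,\ell/a)\subset\{x\in\O:\rho(x,y)<2\ell\}.
$$

We use the usual partition of unity associated with a net. Choose a maximal family $\{y_j\}\subset\O$ with $\rho(y_i,y_j)\ge4\ell$ for $i\ne j$, and set
$$
x_j=y_j^*,\qquad\O_j=\{y\in\O:\rho(y,y_j)<5\ell\}.
$$
The balls $B(x_j,\ell/a)$ are disjoint, so the family is finite. If $y\in\O_j$, then $B(x_j,\ell/a)\subset B(y,7\ell)$, so (1) holds with constant $(7a)^n$. The functions $\phi_j=\max\{5-\rho(\cdot,y_j)/\ell,\,0\}$ vanish outside $\O_j$, are bounded by $5$, and are $\ell^{-1}$-Lipschitz on every ball contained in $\O$. By maximality, $\sum_j\phi_j\ge1$. Hence the $\O_j$ cover $\O$, and $\psi_j=\phi_j/\sum_i\phi_i$ is a partition of unity satisfying (2).

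To check (3$'$), join $y\in\O_j$ to $x_j$ by a curve $\sigma$ as in \eqref{cigar}. Its length is $m\le6a\ell$. For $0\le r\le\ell$ put $\g(r)=\sigma(u)$, where $u=\min\{6ar,m\}$. This is a $6a$-Lipschitz curve from $y$ to $x_j$. If $u<m/2$, then $d(\g(r))\ge u/a=6r$. Otherwise $m-u\le a\,d(\g(r))$, and
$$
\frac ra\le d(x_j)\le d(\g(r))+m-u\le2a\,d(\g(r)).
$$
Thus (3$'$) holds with $k=6a$ and $\lambda=1/(2a^2)$, and Remark \ref{weaker} applies.
\end{proof}

\end{document}
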